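\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathcal T^\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}

\title{A short multiscale analysis of a signalling model\\ with surface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness and homogenisation theorems of Ptashnyk and Venkataraman for a bulk-surface model of signalling in a tissue. All six concentrations are bounded, uniformly in the cell size, by means of one maximum estimate for a scalar linear equation. The proof of this estimate involves no iteration. Five of the six limit equations are then obtained from the Lipschitz continuity of the solution map of a single cell, so that only the ligand equation has to be homogenised.
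\end{abstract}

\noindent\textbf{Key words.} Cell signalling, bulk-surface systems, surface diffusion, maximum estimates, homogenisation, periodic unfolding

\smallskip
\noindent\textbf{AMS subject classifications.} 35B27, 35B45, 35K57

\section{Introduction}

Cells in a tissue communicate through ligands, which diffuse between the cells and bind to receptors on their membranes. A bound receptor activates membrane proteins, and these pass the signal to the cell interior. Ligands travel across the whole tissue, whereas the other species stay with one cell. A description of the process therefore involves two length scales, and one wishes to identify its limit as their ratio $\ve$ tends to zero.

For a single cell, bounded solutions of receptor-ligand systems have been obtained by De Giorgi's method \cite{AET} and by duality \cite{CET}. General volume-surface systems are treated in \cite{MT} by $L^p$ energies and duality. These works do not address uniformity in $\ve$. At the tissue level, a model with immobile receptors was homogenised in \cite{MP}, and unfolding for surface diffusion was developed in \cite{GP}. Ptashnyk and Venkataraman \cite{PV} combined surface diffusion, quadratic binding kinetics and an intracellular pathway. They proved well-posedness with bounds independent of $\ve$ \cite[Theorem~3.5]{PV} and deduced convergence to a two-scale system \cite[Theorem~4.3]{PV}. We know of no other proof of these results. The recent analysis \cite{BJRW} of a related model without surface diffusion follows a similar route, through Schauder's theorem and an Alikakos iteration.

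In this work we prove both theorems by a shorter argument. It also gives strong convergence of the rescaled gradients of the cell species, and convergence of the whole family of solutions.

The difficult step is the uniform $L^\infty$ bound. In \cite{PV} it takes five Alikakos iterations \cite{Ali}, together with an intermediate $L^4$ estimate of the bound receptors in terms of the ligand. We keep the first step of that proof, an $L^2$ estimate on each cell, and replace the rest by a linear estimate of the form
\begin{equation}\label{idea}
\sup z(\tau)\le \sup z(0)+C\Big(\int_0^\tau h(t)^6\,dt\Big)^{1/6},
\end{equation}
where $h$ bounds the source in $L^2$ and the boundary influx pointwise. This immediately bounds the free receptors and the inactive proteins. Every quadratic term contains one of these two species as a factor, so the system then has linear growth. Since the time exponent in \eqref{idea} is finite, Gronwall's inequality now bounds all the species at once. Estimates of the type \eqref{idea} are classical \cite[Chapter~III]{LSU}, and linear $L^\infty$ estimates were applied to a single cell in \cite{AET}. We prove \eqref{idea} in full, using the differential inequality for level sets found in \cite[Chapter~2]{LU} and \cite{HS}.

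For the limit we use the fact that every cell, after the dilation of \cite{ADH}, solves the same $\ve$-independent system, with the ligand concentration as its input. The cell variables are a fixed Lipschitz function of this input and of their initial values, and so they converge when these do. The underlying stability estimate is the one behind the Cauchy sequence arguments of \cite{MP,PV}; an explicit cell stability theorem plays the same role for moving membranes in \cite{Eden}. The ligand equation is homogenised with the usual oscillating test functions \cite{All,Ngu}. The individual tools are thus known, and our contribution is the shorter route through them.

Section~\ref{sec:model} recalls the model and rewrites it cell by cell. Well-posedness and the uniform estimates are proved in Section~\ref{sec:wp}, and the macroscopic equations are derived in Section~\ref{sec:conv}. The Appendix states the standard results that we quote.

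\section{Microscopic model}\label{sec:model}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain and let $Y=(0,1)^d$. The reference cell is a Lipschitz domain $Y_i$ with $\overline{Y_i}\subset Y$. Its membrane is $\Gamma=\partial Y_i$, and its exterior $Y_e=Y\setminus\overline{Y_i}$ is connected. We call a cube $\ve(Y+\xi)$, $\xi\in\mathbb Z^d$, \emph{complete} if it lies in $\Omega$. The cells are indexed by a set $\Xi^\ve\subset\mathbb Z^d$ which contains the indices of all complete cubes and satisfies $\ve(\overline{Y_i}+\xi)\subset\Omega$ for $\xi\in\Xi^\ve$. Put
\[
\Omega_i^\ve=\bigcup_{\xi\in\Xi^\ve}\ve(Y_i+\xi),\qquad
\Gamma^\ve=\partial\Omega_i^\ve,\qquad
\Omega_e^\ve=\Omega\setminus\overline{\Omega_i^\ve}.
\]
Functions of $y\in Y$ are extended periodically, and $\nu$ is the outer normal of the domain in question.

The ligand concentration $c_e^\ve$ satisfies, with $D_e^\ve(x)=D_e(x,x/\ve)$,
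\begin{equation}\label{ligand}
\begin{aligned}
\partial_tc_e^\ve-\nabla\cdot(D_e^\ve\nabla c_e^\ve)&=F_e(c_e^\ve)&&\text{in }\Omega_e^\ve,\\
D_e^\ve\nabla c_e^\ve\cdot\nu&=-\ve G_e&&\text{on }\Gamma^\ve,\\
D_e^\ve\nabla c_e^\ve\cdot\nu&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The cell species $u^\ve=(r_f^\ve,r_b^\ve,p_d^\ve,p_a^\ve,c_i^\ve)$ are the free and bound receptors, the inactive and active proteins, and an intracellular messenger. For $j=f,b$ and $s=d,a$ they satisfy
\begin{equation}\label{cells}
\begin{aligned}
&\partial_tr_j^\ve-\ve^2D_j\Delta_\Gamma r_j^\ve=R_j,\qquad
\partial_tp_s^\ve-\ve^2D_s\Delta_\Gamma p_s^\ve=R_s&&\text{on }\Gamma^\ve,\\
&\partial_tc_i^\ve-\ve^2\nabla\cdot(D_i(x/\ve)\nabla c_i^\ve)=F_i(c_i^\ve)&&\text{in }\Omega_i^\ve,\\
&\ve^2D_i(x/\ve)\nabla c_i^\ve\cdot\nu=\ve G_i&&\text{on }\Gamma^\ve.
\end{aligned}
\end{equation}
The initial conditions are
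\begin{equation}\label{init}
c_e^\ve(0)=c_{e,0},\qquad u^\ve(0)=u_0^\ve.
\end{equation}
The reaction terms, whose coefficients are evaluated at $y=x/\ve$, are
\begin{gather*}
G_e=a_ec_er_f-b_er_b,\qquad G_d=a_ir_bp_d-b_ip_a,\qquad G_i=\gamma_ip_a-\kappa_ic_i,\\
\begin{aligned}
R_f&=F_f(r_f,r_b)-G_e-d_fr_f,&\qquad R_b&=G_e-G_d-d_br_b,\\
R_d&=F_d(p_d)-G_d-d_dp_d,& R_a&=G_d-G_i-d_ap_a.
\end{aligned}
\end{gather*}

The substitution $x=\ve(\xi+y)$ removes $\ve$ from \eqref{cells}. For each $\xi\in\Xi^\ve$, the function $u(t,y)=u^\ve(t,\ve(\xi+y))$ solves the \emph{cell system}
\begin{equation}\label{cell}
\begin{aligned}
&\partial_tr_j-D_j\Delta_{\Gamma,y}r_j=R_j,\qquad
\partial_tp_s-D_s\Delta_{\Gamma,y}p_s=R_s&&\text{on }\Gamma,\\
&\partial_tc_i-\nabla_y\cdot(D_i\nabla_yc_i)=F_i(c_i)\ \text{ in }Y_i,\qquad
D_i\nabla_yc_i\cdot\nu=G_i&&\text{on }\Gamma,
\end{aligned}
\end{equation}
in which the place of $c_e$ in $G_e$ is taken by the \emph{input} $q(t,y)=c_e^\ve(t,\ve(\xi+y))$.

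We fix $T>0$, write $X_\tau=(0,\tau)\times X$, and set
\[
\cH=L^2(\Gamma)^4\times L^2(Y_i),\qquad \cV=H^1(\Gamma)^4\times H^1(Y_i).
\]
Let $\Lambda^\ve$ be the part of $\Omega$ not covered by complete cubes, so that $|\Lambda^\ve|\to0$. The unfolding of a bulk or surface function $v$ is $\T v(x,y)=v(\ve(\xi+y))$ for $x$ in a complete cube $\ve(Y+\xi)$, and $\T v(x,y)=0$ for $x\in\Lambda^\ve$.

\section{Well-posedness and uniform estimates for the microscopic model}\label{sec:wp}

We first solve the problem with truncated reaction terms, and then show that a sufficiently high truncation is never active. The hypotheses are as follows.

\begin{assumption}[Data and geometry]\label{ass}\leavevmode
\begin{itemize}
\item[(a)] $D_e\in C(\overline\Omega;L^\infty(Y_e))$ and $D_i\in L^\infty(Y_i)$ are uniformly elliptic, and $D_f,D_b,D_d,D_a$ are positive constants. We denote a common ellipticity constant by $\alpha$.
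\item[(b)] The coefficients $a_e,b_e,a_i,b_i,\gamma_i,\kappa_i\in L^\infty(\Gamma)$ and the constants $d_f,d_b,d_d,d_a$ are nonnegative.
\item[(c)] For nonnegative arguments, $F_e,F_i,F_d,F_f$ are locally Lipschitz and grow at most linearly in modulus. Moreover $F_e(0),F_i(0),F_d(0)\ge0$ and $F_f(0,\eta)\ge0$ for $\eta\ge0$.
\item[(d)] The data $c_{e,0}$ and $u_0^\ve$ are nonnegative and bounded uniformly in $\ve$. In Section~\ref{sec:conv} we also assume that $\T u_0^\ve\to u_0$ in $L^2(\Omega;\cH)$.
\item[(e)] For $p=1,2$, each $v\in W^{1,p}(\Omega_e^\ve)$ has an extension $\bar v$ with $\|\bar v\|_{W^{1,p}(\Omega)}\le C\|v\|_{W^{1,p}(\Omega_e^\ve)}$, where $C$ does not depend on $\ve$.
\end{itemize}
\end{assumption}

\begin{remark}[Comparison with the hypotheses of \cite{PV}]
The sign conditions in (c) follow from those of \cite[Assumption~3.1]{PV} by letting the first argument increase to zero.

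The components of $u_0^\ve$ in \cite{PV} are products $g_1(x)g_2(x/\ve)$ of bounded functions, chosen in order to have the boundedness and convergence in (d); see \cite[Remark~2.1]{PV}. The limit is $g_1(x)g_2(y)$. On the null set $\Gamma^\ve$ the values of $g_1\in L^\infty(\Omega)$ need an interpretation. Condition (d) holds if $g_1$ is continuous, and it holds for every bounded $g_1$ if one uses its mean over each cell.

Property (e) is the extension property used in \cite[Remark~3.4]{PV}. It is automatic when only complete cubes carry cells \cite{CSJP}: in each cube one subtracts the mean, applies a fixed extension operator from $Y_e$ to $Y$, and adds the mean back. In \cite{PV} all cells contained in $\Omega$ are kept. Then (e) is a condition, there as here, on the gaps between the outermost cells and $\partial\Omega$. We list it so as to cover both conventions.
\end{remark}

\begin{definition}[Weak solution]
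Let $\cW(X)=L^2(0,T;H^1(X))\cap H^1(0,T;H^1(X)')$, which embeds in $C([0,T];L^2(X))$. Each equation in \eqref{ligand} and \eqref{cell} has the weak form
\begin{equation}\label{weak}
\langle\partial_tz,v\rangle+\int_XD\nabla z\cdot\nabla v=\int_Xfv+\int_\Sigma gv\,d\mu
\qquad\text{for all }v\in H^1(X)\text{ and a.e. }t,
\end{equation}
where $D$ is the diffusivity of the species $z$, and
\[
\begin{array}{c|ccccc}
z&X&\Sigma&d\mu&f&g\\ \hline
c_e^\ve&\Omega_e^\ve&\Gamma^\ve&\ve\,d\sigma&F_e&-G_e\\
c_i&Y_i&\Gamma&d\sigma&F_i&G_i\\
r_j,\ p_s&\Gamma&\emptyset&&R_j,\ R_s&
\end{array}
\]
A pair $(c_e^\ve,u^\ve)$ is a weak solution of \eqref{ligand}--\eqref{init} if it attains the initial data, and if $c_e^\ve$ and the rescaled species of every cell belong to $\cW(X)$ and satisfy \eqref{weak}.
\end{definition}

This is \cite[Definition~3.2]{PV} written cell by cell. Unless stated otherwise, constants depend only on $T$, the data and the geometry. They do not depend on $\ve$, on the cell, or on the truncation level $M$ introduced below.

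\begin{remark}[Sobolev and trace inequalities]
In all three rows of the table,
\begin{equation}\label{sob}
\|v\|_{L^6(X)}\le C\|v\|_{H^1(X)},\qquad
\int_\Sigma|v|\,d\mu\le C\|v\|_{W^{1,1}(X)}.
\end{equation}
For $Y_i$ and $\Gamma$ this is standard, since their dimension is at most three. For $\Omega_e^\ve$, apply to $\bar v$ the Sobolev inequality of $\Omega$ and the rescaled trace inequality of $Y_i$,
\[
\ve\|\bar v\|_{L^1(\Gamma^\ve)}\le C\big(\|\bar v\|_{L^1(\Omega_i^\ve)}+\ve\|\nabla\bar v\|_{L^1(\Omega_i^\ve)}\big),
\]
noting that $\ve\le C$ if there is any cell at all. The second inequality of \eqref{sob}, applied to $v^2$, gives for every $\delta>0$
\begin{equation}\label{trace}
\int_\Sigma v^2\,d\mu\le\delta\|\nabla v\|_{L^2(X)}^2+C_\delta\|v\|_{L^2(X)}^2.
\end{equation}
\end{remark}

The result of this section is the following.

\begin{theorem}\label{thm:wp}
Under Assumption~\ref{ass}, problem \eqref{ligand}--\eqref{init} has exactly one nonnegative weak solution for each $\ve>0$. There are constants $K$ and $C$, independent of $\ve$, such that
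\begin{equation}\label{bound}
0\le c_e^\ve,\ c_i^\ve,\ r_f^\ve,\ r_b^\ve,\ p_d^\ve,\ p_a^\ve\le K
\end{equation}
and, for $z^\ve=r_f^\ve,r_b^\ve,p_d^\ve,p_a^\ve$,
\begin{equation}\label{energy}
\begin{aligned}
\|c_e^\ve\|_{L^\infty(0,T;L^2(\Omega_e^\ve))}+\|\nabla c_e^\ve\|_{L^2(\Omega^\ve_{e,T})}+\sqrt\ve\|c_e^\ve\|_{L^2(\Gamma_T^\ve)}&\le C,\\
\|c_i^\ve\|_{L^\infty(0,T;L^2(\Omega_i^\ve))}+\|\ve\nabla c_i^\ve\|_{L^2(\Omega^\ve_{i,T})}+\sqrt\ve\|c_i^\ve\|_{L^2(\Gamma_T^\ve)}&\le C,\\
\sqrt\ve\|z^\ve\|_{L^\infty(0,T;L^2(\Gamma^\ve))}+\sqrt\ve\|\ve\nabla_\Gamma z^\ve\|_{L^2(\Gamma_T^\ve)}&\le C.
\end{aligned}
\end{equation}
\end{theorem}

For $0<M\le\infty$, let $(P_M)$ be the problem in which every concentration $z$ occurring in a reaction term is replaced by $\min\{z_+,M\}$. The nonnegative solutions of $(P_\infty)$ are those of the original problem. For nonnegative concentrations, and with $r=r_f+r_b$ and $p=p_d+p_a$, the reaction terms have three properties.
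\begin{itemize}
\item[(R1)] The source $f$ and the influx $g$ of each species are nonnegative where that species vanishes.
\item[(R2)] $R_f,\,R_d\le C(1+r+p)$, and $R_f+R_b,\ R_d+R_a,\ G_i\le C(1+r+p+c_i)$.
\item[(R3)] Where $r_f,p_d\le K_0$, every reaction term $R$ satisfies $|R(\zeta)|\le C(1+K_0)(1+|\zeta|)$, with $\zeta$ the vector of its arguments.
\end{itemize}
Indeed, in each expression in (R2) the quadratic terms cancel or are nonpositive, and (R3) holds because the only quadratic terms are $c_er_f$ and $r_bp_d$. Truncation fixes zero and does not increase a nonnegative concentration. Hence (R1)--(R3) hold for $(P_M)$ with the same constants.

The proof of Theorem~\ref{thm:wp} is divided into five lemmas. They give in turn a solution of $(P_M)$, the linear estimate \eqref{idea}, a bound for $r_f$ and $p_d$, a bound for all species, and uniqueness.

\begin{lemma}\label{lem:exist}
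For $M<\infty$, problem $(P_M)$ has a nonnegative weak solution.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\ve$ and $M$. Write the system as $Z'+\cA Z=0$, with $V=H^1(\Omega_e^\ve)\times\cV^{\Xi^\ve}$ and $H=L^2(\Omega_e^\ve)\times\cH^{\Xi^\ve}$. The truncated reaction terms are bounded and globally Lipschitz, so $\cA:V\to V'$ is Lipschitz. Their contribution to $\langle\cA Z-\cA\tilde Z,Z-\tilde Z\rangle$ is controlled by the squared $L^2$ norms of $Z-\tilde Z$ and of the traces of its bulk components. Absorbing the traces by \eqref{trace}, we get
\begin{equation}\label{mono}
\langle\cA Z-\cA\tilde Z,Z-\tilde Z\rangle\ge\tfrac\alpha2\|Z-\tilde Z\|_V^2-\lambda\|Z-\tilde Z\|_H^2
\end{equation}
for some $\lambda$. Theorem~\ref{thm:lions} provides a solution.

Now test the equation of each species $z$ with $\min\{z,0\}$. Where $z<0$ its truncation vanishes, so $f,g\ge0$ there by (R1). The right-hand side of \eqref{weak} is therefore nonpositive, and $\|\min\{z,0\}\|_{L^2(X)}$ remains zero.
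\end{proof}

\begin{lemma}[Linear maximum estimate]\label{lem:max}
Let $X,\Sigma,\mu,D$ be as in any row of the table, and let $z\in\cW(X)$ satisfy \eqref{weak} for some $f$ and $g$. Suppose that $z(0)\le k_0$ for a constant $k_0$, and that for some $h\in L^6(0,T)$ and a.e.\ $t$,
\[
\|f_+(t)\|_{L^2(X)}\le h(t),\qquad g(t)\le h(t)\ \text{ on }\Sigma.
\]
Then $z(\tau)\le k_0+C\|h\|_{L^6(0,\tau)}$ a.e.\ in $X$, for every $\tau\in(0,T]$.
\end{lemma}

\begin{proof}
Put $B=\|h\|_{L^6(0,\tau)}$. For $k\ge k_0$ let
\[
v=(z-k)_+,\qquad A(t)=\{z(t)>k\},\qquad
\Phi(k)=\int_0^\tau|A(t)|\,dt,\qquad m(k)=\int_{X_\tau}v.
\]
We test \eqref{weak} with $v$. Both $v$ and $\nabla v$ vanish a.e.\ outside $A(t)$, and $|A(t)|\le|X|\le C$. So H\"older's inequality and \eqref{sob} give
\[
\frac12\frac d{dt}\|v\|_{L^2}^2+\alpha\|\nabla v\|_{L^2}^2
\le h\big(|A|^{1/3}\|v\|_{L^6}+C|A|^{1/2}\|v\|_{H^1}\big)
\le Ch|A|^{1/3}\|v\|_{H^1}.
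\]
Since $v(0)=0$, the inequalities of Young, Gronwall and H\"older yield
\[
\sup_{t\le\tau}\|v\|_{L^2}^2+\int_0^\tau\|v\|_{H^1}^2\,dt
\le C\int_0^\tau h^2|A|^{2/3}\,dt\le CB^2\Phi^{2/3}.
\]
As $\int_Xv^{10/3}\le\|v\|_{L^2}^{4/3}\|v\|_{L^6}^2$, it follows that $\|v\|_{L^{10/3}(X_\tau)}\le C_1B\Phi^{1/3}$. Hence
\[
m\le\Phi^{7/10}\|v\|_{L^{10/3}(X_\tau)}\le C_1B\,\Phi^{31/30}.
\]
If $B=0$, then $m(k_0)=0$. Otherwise we use $m(k)=\int_k^\infty\Phi$, that is, $m'=-\Phi$ a.e. For as long as $m>0$,
\[
\big(m^{1/31}\big)'\le-\tfrac1{31}(C_1B)^{-30/31},
\qquad\text{while}\qquad
m(k_0)^{1/31}\le(C_1B)^{1/31}(T|X|)^{1/30}.
\]
In both cases $m(k)=0$ for $k=k_0+31C_1(T|X|)^{1/30}B$. Thus $z\le k$ a.e.\ in $X_\tau$, and $z(\tau)\le k$ by continuity in $L^2(X)$.
\end{proof}

\begin{lemma}\label{lem:cell}
There is a constant $K_0$ such that $r_f^\ve,p_d^\ve\le K_0$ for every nonnegative weak solution of $(P_M)$, $0<M\le\infty$.
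\end{lemma}

\begin{proof}
We work on one rescaled cell and, as in \cite{PV}, use the sums $r$ and $p$. Let
\[
E=\int_\Gamma\big(\beta r_f^2+r^2+\beta p_d^2+p^2\big)\,d\sigma+\int_{Y_i}c_i^2\,dy.
\]
We test the equations for $r_f,r,p_d,p,c_i$ with the nonnegative functions $\beta r_f,r,\beta p_d,p,c_i$ and add. The diffusion terms of the receptors have the integrand
\[
\beta D_f|\nabla r_f|^2+(D_f-D_b)\nabla r_f\cdot\nabla r+D_b|\nabla r|^2,
\]
which is nonnegative if $4\beta D_fD_b\ge(D_f-D_b)^2$. Fix $\beta\ge1$ so that this condition and its analogue for the proteins hold. Then (R2) and the linear growth of $F_i$ give
\[
\tfrac12E'+\alpha\|\nabla c_i\|_{L^2(Y_i)}^2\le C\big(1+E+\|c_i\|_{L^2(\Gamma)}^2\big).
\]
By \eqref{trace} and Gronwall's inequality, $E\le C$ on $[0,T]$. By (R2), $(R_f)_+$ and $(R_d)_+$ are then bounded in $L^\infty(0,T;L^2(\Gamma))$. Lemma~\ref{lem:max} applies to $r_f$ and $p_d$ with $h$ constant.
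\end{proof}

\begin{lemma}\label{lem:bound}
Problem \eqref{ligand}--\eqref{init} has a weak solution satisfying \eqref{bound} and \eqref{energy}.
\end{lemma}

\begin{proof}
Take the solution of $(P_M)$ from Lemma~\ref{lem:exist}, and let $N(t)$ be the largest of the $L^\infty$ norms of its six components at time $t$. This also bounds the traces of $c_e^\ve$ and $c_i^\ve$. The truncated reaction terms are bounded, so $N\in L^\infty(0,T)$ by Lemma~\ref{lem:max}.

By Lemma~\ref{lem:cell} and (R3), all sources and influxes are at most $C(1+N(t))$. We apply Lemma~\ref{lem:max} with $h=C(1+N)$ to the ligand and to each species of each cell, and obtain
\[
N(\tau)^6\le C+C\int_0^\tau N(t)^6\,dt,\qquad 0<\tau\le T.
\]
Gronwall's inequality gives $N\le K$, with $K$ independent of $\ve$ and $M$. For $M=K$ the truncation is inactive, so we have a solution of the original problem satisfying \eqref{bound}.

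Now $f$, $g$ and $z$ in \eqref{weak} are uniformly bounded, and so are $|X|$ and $\mu(\Sigma)$. The choice $v=z$ gives $\|\nabla z\|_{L^2(X_T)}^2\le C$. For the cell species we multiply this by $\ve^d$ and sum over the at most $C\ve^{-d}$ cells. This proves the gradient bounds in \eqref{energy}, and the other bounds follow from \eqref{bound}.
\end{proof}

\begin{lemma}\label{lem:unique}
Every nonnegative weak solution of \eqref{ligand}--\eqref{init} coincides with that of Lemma~\ref{lem:bound}.
\end{lemma}

\begin{proof}
Let $Z$ be the bounded solution and $\tilde Z$ the other one. By Lemma~\ref{lem:cell} with $M=\infty$, property (R3) applies to both. Let $\zeta$ and $\tilde\zeta$ be the corresponding arguments of a reaction term $R$ at some point. Since $|\zeta|\le C$, we have
\[
|R(\zeta)-R(\tilde\zeta)|\le C|\zeta-\tilde\zeta|,
\]
by local Lipschitz continuity if $|\zeta-\tilde\zeta|\le1$ and by (R3) otherwise. Hence \eqref{mono} holds for the pair $Z(t),\tilde Z(t)$ with the untruncated reactions. Thus $\frac d{dt}\|Z-\tilde Z\|_H^2\le2\lambda\|Z-\tilde Z\|_H^2$, and $Z=\tilde Z$.
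\end{proof}

Lemmas~\ref{lem:bound} and \ref{lem:unique} prove Theorem~\ref{thm:wp}.

\section{Convergence and the macroscopic equations}\label{sec:conv}

We now identify $c_e^\ve(t)$ with its extension of least $H^1(\Omega)$ norm, which depends linearly on $c_e^\ve(t)$. By \eqref{energy} and Assumption~\ref{ass}(e), the family $c_e^\ve$ is bounded in $L^2(0,T;H^1(\Omega))$. We write $\theta_e=|Y_e|$, and recall that $|Y|=1$.

Compactness is needed for the ligand only. We obtain it from the time derivative of its extension by zero, a known device in perforated domains; compare \cite{MZ}.

\begin{lemma}\label{lem:compact}
If $c_e^\ve\rightharpoonup c_e$ in $L^2(0,T;H^1(\Omega))$ along a sequence $\ve\to0$, then $c_e^\ve\to c_e$ in $L^2(\Omega_T)$ and $\T c_e^\ve\to c_e$ in $L^2(\Omega_T;H^1(Y))$. In particular, $\T c_e^\ve\to c_e$ in $L^2(\Omega_T\times\Gamma)$.
\end{lemma}

\begin{proof}
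Let $\chi^\ve$ be the indicator function of $\Omega_e^\ve$. The functions $\chi^\ve c_e^\ve$ are bounded in $L^2(\Omega_T)$. Their time derivatives are bounded in $L^2(0,T;H^1(\Omega)')$, by \eqref{weak}, \eqref{sob} and Theorem~\ref{thm:wp}. By Theorem~\ref{thm:aubin}, the functions $\chi^\ve c_e^\ve$ are relatively compact in $L^2(0,T;H^1(\Omega)')$.

On each complete cube $\chi^\ve-\theta_e$ has mean zero. Poincar\'e's inequality in $L^1$ and the embedding $H^1(\Omega)\subset L^4(\Omega)$ therefore give, for $v,\phi\in H^1(\Omega)$,
\[
\Big|\int_\Omega(\chi^\ve-\theta_e)v\phi\Big|
\le C\ve\|\nabla(v\phi)\|_{L^1(\Omega)}+\|v\phi\|_{L^1(\Lambda^\ve)}
\le C\big(\ve+|\Lambda^\ve|^{1/2}\big)\|v\|_{H^1}\|\phi\|_{H^1}.
\]
So $(\chi^\ve-\theta_e)c_e^\ve\to0$ in $L^2(0,T;H^1(\Omega)')$, and it follows that $c_e^\ve\to c_e$ strongly in that space. Consequently
\[
\|c_e^\ve-c_e\|_{L^2(\Omega_T)}^2\le
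\|c_e^\ve-c_e\|_{L^2(0,T;H^1(\Omega)')}\|c_e^\ve-c_e\|_{L^2(0,T;H^1(\Omega))}\to0.
\]
Finally, Poincar\'e's inequality on each complete cube and $\nabla_y\T=\ve\T\nabla$ give
\[
\|\T c_e^\ve-c_e\|_{L^2(\Omega_T;H^1(Y))}
\le C\ve\|\nabla c_e^\ve\|_{L^2(\Omega_T)}+\|c_e^\ve-c_e\|_{L^2(\Omega_T)}+\|c_e\|_{L^2(\Lambda_T^\ve)}\to0.\qedhere
\]
\end{proof}

The cell species are handled by their solution map. Let $\cX_\tau=C([0,\tau];\cH)\cap L^2(0,\tau;\cV)$.

\begin{lemma}\label{lem:map}
Let $M<\infty$. For each input $q\in L^2(\Gamma_T)$ and each initial value $\omega\in\cH$, the cell system \eqref{cell} truncated at $M$ has a unique weak solution $\cS_M(q,\omega)$. For $0<\tau\le T$,
\begin{equation}\label{lip}
\|\cS_M(q,\omega)-\cS_M(\tilde q,\tilde\omega)\|_{\cX_\tau}^2
\le C_M\big(\|q-\tilde q\|_{L^2(\Gamma_\tau)}^2+\|\omega-\tilde\omega\|_\cH^2\big).
\end{equation}
\end{lemma}

\begin{proof}
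For fixed $q$, the operator of the cell system is Lipschitz and satisfies \eqref{mono} on $\cV\subset\cH$, as in Lemma~\ref{lem:exist}. The constants do not depend on $q$ or $t$, and Theorem~\ref{thm:lions} applies. The truncated reactions are also Lipschitz in $q$. Hence the difference $U$ of the two solutions satisfies
\[
\frac d{dt}\|U\|_\cH^2+\alpha\|U\|_\cV^2\le C_M\big(\|U\|_\cH^2+\|q-\tilde q\|_{L^2(\Gamma)}^2\big),
\]
and Gronwall's inequality gives \eqref{lip}.
\end{proof}

For $x\in\Omega$ and $1\le n\le d$, let $w^n(x,\cdot)\in H^1_{\rm per}(Y_e)$ be the unique solution with mean zero of
\begin{equation}\label{corr}
\int_{Y_e}D_e(x,y)(e_n+\nabla_yw^n)\cdot\nabla_y\psi\,dy=0
\qquad\text{for all }\psi\in H^1_{\rm per}(Y_e),
\end{equation}
where $e_1,\dots,e_d$ is the standard basis. The homogenised diffusivity is the bounded matrix field defined by
\[
D_e^{\rm hom}(x)e_n=\int_{Y_e}D_e(x,y)(e_n+\nabla_yw^n)\,dy.
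\]

\begin{theorem}\label{thm:hom}
Under Assumption~\ref{ass}, there are $c_e\in\cW(\Omega)$ and $u=(r_f,r_b,p_d,p_a,c_i)\in L^2(\Omega;\cX_T)$, with $\partial_tu\in L^2(\Omega_T;\cV')$, such that as $\ve\to0$
\begin{equation}\label{conv}
\begin{aligned}
c_e^\ve&\to c_e&&\text{strongly in }L^2(\Omega_T),\text{ weakly in }L^2(0,T;H^1(\Omega)),\\
\T c_e^\ve&\to c_e&&\text{strongly in }L^2(\Omega_T;H^1(Y)),\\
\T\nabla c_e^\ve&\rightharpoonup\nabla c_e+\textstyle\sum_n\partial_{x_n}c_e\nabla_yw^n&&\text{weakly in }L^2(\Omega_T\times Y_e),\\
\T u^\ve&\to u&&\text{strongly in }L^2(\Omega;\cX_T).
\end{aligned}
\end{equation}
The pair $(c_e,u)$ is the unique bounded nonnegative weak solution of the following two-scale problem. The ligand satisfies
\begin{equation}\label{macro}
\begin{aligned}
\theta_e\partial_tc_e-\nabla\cdot(D_e^{\rm hom}\nabla c_e)&=\theta_eF_e(c_e)-\int_\Gamma G_e(c_e,r_f,r_b)\,d\sigma_y&&\text{in }\Omega,\\
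D_e^{\rm hom}\nabla c_e\cdot\nu&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with $c_e(0)=c_{e,0}$. For a.e.\ $x\in\Omega$, the function $u(x)$ solves the cell system \eqref{cell} with input $c_e(\cdot,x)$ and initial value $u_0(x)$.
\end{theorem}

Integrating the weak form of the cell system over $x$ gives the formulation in \cite{PV}. By Theorem~\ref{thm:unfold}, \eqref{conv} implies the two-scale convergence asserted there.

\begin{proof}
By weak compactness and Theorem~\ref{thm:unfold}, every sequence $\ve\to0$ has a subsequence along which $c_e^\ve\rightharpoonup c_e$ in $L^2(0,T;H^1(\Omega))$ and $\T\nabla c_e^\ve\rightharpoonup\nabla c_e+\nabla_yc_e^1$, with $c_e^1\in L^2(\Omega_T;H^1_{\rm per}(Y))$. Lemma~\ref{lem:compact} gives the first two lines of \eqref{conv} along this subsequence.

\emph{The cell species.} With $K$ from \eqref{bound}, define
\[
u(x)=\cS_K\big(c_e(\cdot,x),u_0(x)\big).
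\]
Then $u\in L^2(\Omega;\cX_T)$ because $\cS_K$ is Lipschitz, and $\partial_tu\in L^2(\Omega_T;\cV')$ by the equations. For $x\notin\Lambda^\ve$, the rescaling in Section~\ref{sec:model} says exactly that
\[
\T u^\ve(x)=\cS_K\big(\T c_e^\ve(x)|_{\Gamma_T},\T u_0^\ve(x)\big).
\]
We integrate \eqref{lip} over $x$ and find
\[
\|\T u^\ve-u\|_{L^2(\Omega;\cX_T)}^2
\le C\|\T c_e^\ve-c_e\|_{L^2(\Omega_T\times\Gamma)}^2
+C\|\T u_0^\ve-u_0\|_{L^2(\Omega;\cH)}^2+\|u\|_{L^2(\Lambda^\ve;\cX_T)}^2\to0.
\]
The limits $c_e$ and $u$ inherit \eqref{bound}. So the truncation in $\cS_K$ is inactive, and $u(x)$ solves \eqref{cell} with the stated data.

\emph{The ligand.} We test its equation with $\phi^\ve=\phi_1(t,x)+\ve\phi_2(t,x,x/\ve)$, where $\phi_1\in C^\infty(\overline{\Omega_T})$, $\phi_1(T)=0$ and $\phi_2\in C_c^\infty(\Omega_T;C^\infty_{\rm per}(Y))$. We integrate by parts in time and unfold on the complete cubes, using \eqref{integ}.

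By Theorem~\ref{thm:wp}, the volume integrals over $\Lambda^\ve$ are $O(|\Lambda^\ve|^{1/2})$. At most $C\ve^{-d}|\Lambda^\ve|$ cells lie in $\Lambda^\ve$, so their membranes contribute $O(|\Lambda^\ve|)$. On the complete cubes, the unfoldings of $D_e^\ve$, $\phi^\ve$, $\partial_t\phi^\ve$ and $\nabla\phi^\ve$ differ from $D_e$, $\phi_1$, $\partial_t\phi_1$ and $\nabla\phi_1+\nabla_y\phi_2$ by $o(1)$ in $L^\infty$. The unfolded reaction terms converge in $L^2$, since they are Lipschitz on the range \eqref{bound} and their arguments converge strongly. In the limit,
\begin{multline*}
-\theta_e\int_{\Omega_T}c_e\,\partial_t\phi_1-\theta_e\int_\Omega c_{e,0}\,\phi_1(0)
+\int_{\Omega_T\times Y_e}D_e(\nabla c_e+\nabla_yc_e^1)\cdot(\nabla\phi_1+\nabla_y\phi_2)\\
=\int_{\Omega_T}\Big(\theta_eF_e(c_e)-\int_\Gamma G_e(c_e,r_f,r_b)\,d\sigma_y\Big)\phi_1.
\end{multline*}
The choice $\phi_1=0$ and uniqueness in \eqref{corr} give $\nabla_yc_e^1=\sum_n\partial_{x_n}c_e\nabla_yw^n$ in $Y_e$. The choice $\phi_2=0$ then gives the weak form of \eqref{macro}, and with it $c_e\in\cW(\Omega)$ and $c_e(0)=c_{e,0}$.

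\emph{Uniqueness.} For $\eta\in\mathbb R^d$ and $w=\sum_n\eta_nw^n$, equation \eqref{corr} gives
\[
D_e^{\rm hom}\eta\cdot\eta=\int_{Y_e}D_e(\eta+\nabla_yw)\cdot(\eta+\nabla_yw)\,dy\ge0.
\]
Let $(c_e,u)$ and $(\tilde c_e,\tilde u)$ be nonnegative solutions bounded by $M$. Both $u$ and $\tilde u$ are given by $\cS_M$. We test the difference of the equations \eqref{macro} with $c_e-\tilde c_e$ and use \eqref{lip}:
\[
\|(c_e-\tilde c_e)(\tau)\|_{L^2(\Omega)}^2
\le C_M\big(\|c_e-\tilde c_e\|_{L^2(\Omega_\tau)}^2+\|u-\tilde u\|_{L^2(\Omega_\tau;\cH)}^2\big)
\le C_M'\|c_e-\tilde c_e\|_{L^2(\Omega_\tau)}^2.
\]
By Gronwall's inequality $c_e=\tilde c_e$, and hence $u=\tilde u$. The limit is thus independent of the subsequence, and \eqref{conv} holds for the whole family.
\end{proof}

\appendix

\section{Evolution equations and compactness}

\begin{theorem}[{\cite[Chapter~2]{Lions}, \cite[Theorem~30.A]{Zeidler}}]\label{thm:lions}
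Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces. Let $\cA(t):V\to V'$ be measurable in $t$ and Lipschitz uniformly in $t$, with $\cA(\cdot)0\in L^2(0,T;V')$. Suppose that, for some $a>0$ and $\lambda\ge0$,
\[
\langle\cA(t)v-\cA(t)\tilde v,v-\tilde v\rangle\ge a\|v-\tilde v\|_V^2-\lambda\|v-\tilde v\|_H^2
\qquad\text{for all }v,\tilde v\in V\text{ and a.e. }t.
\]
Then for every $Z_0\in H$ there is a unique $Z\in L^2(0,T;V)\cap H^1(0,T;V')$ with $Z'+\cA(t)Z=0$ and $Z(0)=Z_0$.
\end{theorem}

The references treat $\lambda=0$. The general case reduces to it on taking $e^{-\lambda t}Z$ as the unknown.

\begin{theorem}[Aubin--Lions; see \cite{Simon}]\label{thm:aubin}
Let $\Omega$ be a bounded Lipschitz domain. A family which is bounded in $L^2(\Omega_T)$, and whose time derivatives are bounded in $L^2(0,T;H^1(\Omega)')$, is relatively compact in $L^2(0,T;H^1(\Omega)')$.
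\end{theorem}

\section{The periodic unfolding operator}

A change of variables in each complete cube gives $\nabla_y\T v=\ve\T\nabla v$, its analogue on $\Gamma$, and
\begin{equation}\label{integ}
\int_{\Omega\times Y_e}\T v\,dy\,dx=\int_{\Omega_e^\ve\setminus\Lambda^\ve}v\,dx,\qquad
\int_{\Omega\times\Gamma}\T v\,d\sigma_y\,dx=\ve\int_{\Gamma^\ve\setminus\Lambda^\ve}v\,d\sigma.
\end{equation}
We also use the following facts, in which time is only a parameter.

\begin{theorem}[\cite{All,CDG,Ngu}]\label{thm:unfold}\leavevmode
\begin{itemize}
\item[\rm(i)] If $v\in L^2(\Omega)$, then $\T v\to v$ in $L^2(\Omega\times Y)$.
\item[\rm(ii)] If $v^\ve\rightharpoonup v$ in $L^2(0,T;H^1(\Omega))$, then there are a subsequence and $v^1\in L^2(\Omega_T;H^1_{\rm per}(Y))$ such that $\T\nabla v^\ve\rightharpoonup\nabla v+\nabla_yv^1$ in $L^2(\Omega_T\times Y)$.
\item[\rm(iii)] For a bounded sequence in $L^2(\Omega_T)$, two-scale convergence is equivalent to weak convergence of the unfolded sequence in $L^2(\Omega_T\times Y)$. The same holds on $\Gamma^\ve$, with the measure $\ve\,d\sigma$ and with $\Gamma$ in place of $Y$.
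\end{itemize}
\end{theorem}

\end{document}
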